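\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\mathfrak d}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness and Morse index of concentrating solutions]{Uniqueness and Morse index of concentrating solutions of the $U(1)$ Yang-Mills-Higgs model}
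\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to gauge, at most one family of solutions of the self-dual $U(1)$ Yang-Mills-Higgs equations concentrates with multiplicity one on a given co-oriented non-degenerate minimal submanifold of codimension two. For any smooth limit of multiplicity one, degenerate or not, we also prove that each eigenvalue of the second variation converges to the corresponding eigenvalue of the Jacobi operator. In particular, index plus nullity is upper semicontinuous. Both results hold for arbitrary critical points on closed manifolds of any dimension $n\ge3$. As an application, we classify the nontrivial solutions of least energy on the round sphere for small values of the scale parameter. The proofs use the reduction of the linearized operator to the Jacobi operator, following Liu-Wei-Ye, in a form which needs no asymptotic expansion of the solution.
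\end{abstract}
\maketitle

\section{Introduction and statement of main results}

The abelian Higgs model gives a PDE approach to minimal submanifolds of codimension two. Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge3$. For a section $\psi$ of a Hermitian line bundle $L\to M$ and a unitary connection $\nabla_A$, locally $d-iA$, with curvature $F=dA$, the self-dual $U(1)$ Yang-Mills-Higgs energy of $U=(\psi,A)$ is
\begin{equation}\label{energy}
\E_\e(U)=\int_M e_\e(U),\qquad e_\e(U)=|\nabla_A\psi|^2+\e^2|F|^2+\frac{(1-|\psi|^2)^2}{4\e^2}.
\end{equation}
Pigati-Stern \cite{PS} proved that the energy of critical points with bounded $\E_\e$ concentrates, as $\e\to0$, on a stationary integral varifold of codimension two. The $\Gamma$-convergence theory is due to Parise-Pigati-Stern \cite{PPS}. Conversely, solutions concentrating on a prescribed non-degenerate minimal submanifold were obtained by Badran-Del Pino \cite{BdP} by gluing, and by De Philippis-Pigati \cite{DP} by a variational argument. It is natural to ask whether these are the same solutions, whether there are others, and what their Morse index is.

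Much has been learned recently about the structure of solutions. De Philippis-Halavati-Pigati \cite{DHP} proved an excess decay theorem and classified entire solutions of unit density for $n\le4$. Nguyen-Wang \cite{NW} extended the classification to all dimensions and obtained interior $C^{2,\alpha}$ estimates for nodal sets in Euclidean balls. Stable solutions are studied by Badran \cite{Ba} and Badran-Guaraco-Halavati \cite{BGH}, and minimizers of higher multiplicity by Li-Orriols \cite{LO}. For the Morse index, Marx-Kuo \cite{MK} showed that the index of the limit is at most that of the solutions. To our knowledge, neither a bound in the opposite direction nor a uniqueness theorem was available.

In codimension one, both questions have been answered for the Allen-Cahn equation. Hiesmayr \cite{Hi} and Gaspar \cite{Ga} proved lower semicontinuity of the index. Chodosh-Mantoulidis \cite{CM} proved upper semicontinuity of index plus nullity at limits of multiplicity one. Guaraco-Marques-Neves \cite{GMN} proved uniqueness of the solutions converging with multiplicity one to a non-degenerate hypersurface. In codimension two the unknown is vector valued and defined only up to gauge, and there is no comparison principle.

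Our starting point is the work of Liu-Wei-Ye \cite{LWY} on the stability of a family of glued solutions in $\R^4$. Adapting a method used for the Allen-Cahn equation in \cite{dPKW}, they split a perturbation into two parts. The first is a combination of the gauge-corrected translation modes of the vortex, and on it the linearized operator acts as the Jacobi operator. On the second, the linearized operator has a spectral gap. They suggest that the method should also determine the index of certain solutions. We use this splitting for arbitrary critical points, and we apply it also to the difference of two solutions.

Let $\Gamma\subset M$ be a closed, smooth, embedded minimal submanifold of dimension $n-2$, not necessarily connected. We say that a sequence of smooth critical points $U_\e$ of $\E_\e$, with $\e\to0$, \emph{concentrates on $\Gamma$ with multiplicity one} if
\[
e_\e(U_\e)\,d\mathrm{vol}_g\rightharpoonup 2\pi\,\mathcal H^{n-2}|_\Gamma .
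\]
The bundle may depend on $\e$. We will see that the zero set of $\psi_\e$ is then a normal graph over $\Gamma$, cut out transversally. Thus $U_\e$ induces an orientation of the normal bundle of $\Gamma$. We call $\Gamma$ \emph{non-degenerate} if it has no nonzero Jacobi field. We call it \emph{non-degenerate up to isometries} if each Jacobi field is the normal part of a Killing field of $M$.

\begin{theorem}\label{thmU}
Let $U_\e$ and $U'_\e$ concentrate on $\Gamma$ with multiplicity one and induce the same orientation of its normal bundle. If $\Gamma$ is non-degenerate, then $U_\e$ and $U_\e'$ are gauge equivalent for all small $\e$. If $\Gamma$ is non-degenerate up to isometries, they are gauge equivalent after one of them is moved by an isometry close to the identity.
\end{theorem}

Let $\mu_1(\Gamma)\le\mu_2(\Gamma)\le\cdots$ be the eigenvalues of the second variation of area. For a variation $v=(\xi,B)$ write $\E_\e(U_\e+tv)=\E_\e(U_\e)+t^2\Q_0(v,v)+O(t^3)$. Let $\mu_k(U_\e)$ be the eigenvalues of $\Q_0$ with respect to $\int_M|\xi|^2+\e^2|B|^2$, on the orthogonal complement of the infinitesimal gauge transformations. In both cases $\Ind$ and $\Nul$ count the negative and the zero eigenvalues.

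\begin{theorem}\label{thmI}
If $U_\e$ concentrates on $\Gamma$ with multiplicity one, then $\mu_k(U_\e)\to\mu_k(\Gamma)$ for every $k$. Hence, for small $\e$,
\begin{equation}\label{index}
\Ind\Gamma\le\Ind U_\e\le\Ind U_\e+\Nul U_\e\le\Ind\Gamma+\Nul\Gamma .
\end{equation}
If $\Gamma$ is non-degenerate up to isometries, then $\Ind U_\e=\Ind\Gamma$ and $\Nul U_\e=\Nul\Gamma$.
\end{theorem}

The first inequality in \eqref{index} is the one in \cite{MK}; the last one is new. Complex conjugation reverses the induced orientation. So for a connected non-degenerate $\Gamma$, the solutions of \cite{BdP} and \cite{DP} agree up to gauge and conjugation. They are non-degenerate and have index $\Ind\Gamma$.

The next result is a counterpart of the description of Allen-Cahn ground states on the sphere in \cite{CGGM}.

\begin{corollary}\label{cor}
There are $\delta,\e_0>0$, depending on $n$, with the following property. For $\e<\e_0$ there is, up to gauge and isometry, exactly one critical point on the round $S^n$ with $0<\E_\e\le2\pi|S^{n-2}|+\delta$. It is invariant under $SO(2)\times O(n-1)$ up to gauge, and it has index $2$ and nullity $2(n-1)$.
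\end{corollary}

Multiplicity one cannot be dropped from Theorem \ref{thmU}. Let $M$ be the quotient of the flat $\R\times T^2$ by $(z,y)\mapsto(z+1,-y)$. The closed geodesic $\{y=0\}$ is non-degenerate. For small $\e$ the vortex on $T^2$ with zeros at $\pm t$ exists and is unique up to gauge \cite{Br}, so it descends to $M$. Every choice $t=t_\e\to0$ gives solutions concentrating on this geodesic with multiplicity two, and their zero sets depend on $t$. We do not treat singular limits or non-self-dual couplings.

The argument of \cite{LWY} relies on a second order expansion of the solution. We avoid such an expansion by using the translation modes of the solution itself in place of those of a model. Their energy is given exactly by a second inner variation, so first order information on the zero set suffices. For uniqueness there is a further obstacle. The two zero sets may a priori be much further apart than $\e$, so the difference of the solutions need not be small. We align the solutions by a diffeomorphism, and treat this diffeomorphism as an additional variable which acts on the metric.

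The paper is organized as follows. Section 2 collects notation, known results and a priori estimates. Section 3 describes the solutions at scale $\e$. Section 4 relates the linearized operator to the Jacobi operator. Section 5 proves the main results.

\section{Preliminaries}

Let $m=n-2$, and let $U=U_\e$ concentrate on $\Gamma$ with multiplicity one. Unless stated otherwise, \emph{we use the rescaled metric $\e^{-2}g$}, and still call it $g$. The curvature of $M$ is then $O(\e^2)$, the second fundamental form $\II$ of $\Gamma$ is $O(\e)$, and the energy becomes
\[
\E(U)=\e^{-m}\E_\e(U)=\int_M e,\qquad e=|\nabla\psi|^2+|F|^2+w^2,\qquad w=\tfrac12(1-|\psi|^2).
\]
Here $\nabla=\nabla_A$ and $|F|^2=\sum_{k<l}F_{kl}^2$. Inner products are real, and $\|\cdot\|$ is the $L^2$ norm. Constants $C,c>0$ do not depend on $\e$. Terms $o(1)$ tend to zero with $\e$, uniformly in the points and test fields involved.

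\subsection{The minimal submanifold $\Gamma$}
The second variation of area along a normal field $N$ is
\[
Q_\Gamma(N,N)=\int_\Gamma|\nabla^\perp N|^2-|\langle\II,N\rangle|^2-\sum_a\Rm(N,e_a,e_a,N).
\]
Its eigenvalues are now $\e^2\mu_k(\Gamma)$. We set
\begin{equation}\label{star}
\|N\|_*^2:=\int_\Gamma|\nabla^\perp N|^2+\e^2|N|^2\le Q_\Gamma(N,N)+C\e^2\|N\|^2 .
\end{equation}

Fix a small $r_0>0$. On the tube $\Sigma$ of radius $r_0/\e$ about $\Gamma$ we use Fermi coordinates $(z,y)$, where $z\in\Gamma$ and $y$ is normal at $z$. The sets $\{z=\text{const}\}$ are the \emph{fibers}. Indices $a,b$ are tangential and $i,j$ are normal. The metric differs by $O(\e|y|)$ from the bundle metric defined by $\nabla^\perp$. The volume element is $\vartheta\,dy\,dz$, with $\vartheta=1+O(\e|y|)$ and $|\nabla\vartheta|=O(\e)$.

Let $\chi$ be a cut-off function equal to $1$ on $[0,\frac14]$ and supported in $[0,\frac12)$. We extend $N$ to the vector field $\tilde N=\chi(\e|y|/r_0)N(z)$, tangent to the fibers. In an adapted frame which is parallel along normal geodesics,
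\begin{equation}\label{ext}
\nabla_{e_a}\tilde N=\nabla_a^\perp N-\sum_b\langle\II_{ab},N\rangle e_b,\qquad\nabla_{e_i}\tilde N=0,
\end{equation}
up to errors $O(\e|y|)(|\nabla^\perp N|+\e|N|)$.

\subsection{The linearized operator}
The equations are $\nabla^*\nabla\psi=w\psi$ and $d^*F=\langle\nabla\psi,i\psi\rangle$. The first gives
\begin{equation}\label{weq}
(-\Delta+|\psi|^2)w=|\nabla\psi|^2 .
\end{equation}
A variation $v=(\xi,B)$ is a section of $L\oplus T^*M$, whose connection we denote by $D$. From now on $\Q_0$ is the coefficient of $t^2$ in $\E(U+tv)$. The gauge directions $(i\gamma\psi,d\gamma)$ lie in its kernel, and $v$ is orthogonal to all of them if and only if
\[
\cC v:=d^*B+\langle\xi,i\psi\rangle=0 .
\]
Integration by parts gives the gauge-fixed form
\begin{gather*}
\Q(v,v):=\Q_0(v,v)+\|\cC v\|^2=\int_M|Dv|^2+\langle\mathcal Vv,v\rangle=\int_M\langle\LL v,v\rangle,\\
\langle\mathcal Vv,v\rangle=(|\psi|^2-w)|\xi|^2+|\psi|^2|B|^2+4\langle\xi,i\nabla_B\psi\rangle+\mathrm{Ric}(B,B),
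\end{gather*}
where $\LL=D^*D+\mathcal V$.

The gauge-corrected derivative of $U$ along a vector $X$ is
\[
Z(X):=(\nabla_X\psi,\iota_XF).
\]
We regard $Z$ as a one-form with values in $L\oplus T^*M$. Differentiating the equations and commuting derivatives, we obtain
\begin{equation}\label{LZ}
\LL Z=\Rm*Z=O(\e^2|Z|),\qquad \cC(Z(X))=\sum_kF(e_k,\nabla_{e_k}X),
\end{equation}
where $\Rm*Z$ is bilinear in the curvature of $M$ and in $Z$.

Put $P(X,Y)=\langle Z(X),Z(Y)\rangle$. The stress-energy tensor $T=e\,g-2P$ is divergence free \cite[Section 4]{PS}. For an $m$-plane $S$ let $G_S=\tr_SP\ge0$, and let $\dd=w^2-|F|^2$. Since $\tr P=|\nabla\psi|^2+2|F|^2$, we have
\begin{equation}\label{alg}
T\le e\,g,\qquad\tr T=me+2\dd,\qquad\tr_{S^\perp}T=2G_S+2\dd .
\end{equation}

\subsection{Vortex solutions}
Let $U_0=(f(r)e^{i\theta},a(r)d\theta)$ be the planar vortex of degree one \cite{JT}. The function $f$ increases from $0$ to $1$, and $f'(0)>0$. The vortex has energy $2\pi$ and solves $\nabla_1\psi+i\nabla_2\psi=0$, $F_{12}=w$. Hence $P_{ij}=\frac e2\delta_{ij}$.

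A \emph{straight vortex} in $\R^n$ is the pull-back of $U_0$ by a rigid motion followed by the projection to $\R^2$. Its zero set is its \emph{axis}. Up to gauge, it is determined by its axis and an orientation of the normal plane. We use two known results.

\begin{theorem}[Gustafson-Sigal \cite{GS}]\label{GSthm}
At $U_0$ the form $\Q$ is nonnegative on $W^{1,2}(\R^2)$, and its kernel is spanned by $Z(e_1)$ and $Z(e_2)$.
\end{theorem}

\begin{theorem}[Nguyen-Wang \cite{NW}; for $n\le4$, \cite{DHP}]\label{NWthm}
Suppose that a critical point of $\E$ on $\R^n$ has $|\psi|<1$ somewhere, and that $\int_{B_R}e\le2\pi|B_R^m|$ for all $R$. Then it is gauge equivalent to a straight vortex.
\end{theorem}

\subsection{A priori estimates}
By \cite[Sections 3 and 4]{PS}, a bound on $\E_\e$ implies
\begin{equation}\label{modica}
|\psi|\le1,\qquad|F|\le w+C\e,\qquad\text{and hence}\qquad\dd\ge-C\e\sqrt e .
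\end{equation}
Elliptic estimates in local Coulomb gauges then bound all derivatives of $Z$ and $w$. They also show that, around any sequence of points, a subsequence converges up to gauge in $C^\infty_{loc}$ to a critical point on $\R^n$.

Let $\Theta(R)=R^{-m}\int_{B_R(x)}e$. Test $\dv T=0$ with the radial field, and use \eqref{alg}, \eqref{modica} and the Cauchy-Schwarz inequality. This gives the monotonicity formula of \cite{PS} in the form
\begin{equation}\label{mono}
\Theta'(R)\ge-C\e(1+\Theta(R))\qquad\text{for }R\le r_0/\e .
\end{equation}

\begin{lemma}\label{apriori}
There are $\beta\in(0,\frac1{16})$ and $\tau>0$ such that, for $r_0$ small, the \emph{core} $\K=\{e\ge\beta\}$ has the following properties.
\begin{enumerate}
\item For each $\delta>0$ there is $r>0$ such that, for small $\e$, $\int_{B_R(x)}e\le(2\pi+\delta)|B_R^m|$ for all $x$ and all $R\le r/\e$.
\item If $p\in\K$ and $1\le R\le r_0/\e$, then $\int_{B_R(p)}e\ge cR^m$. In particular, $\K$ lies within distance $o(1/\e)$ of $\Gamma$.
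\item $|D^kZ|+|\nabla^kw|\le C_k\exp(-\tau\dist(\cdot,\K))$ for all $k\ge0$.
\item If $1\le R\le r_0/\e$ and $K\ge0$, then $\int_{B_R(x)\cap\{\dist(\cdot,\K)\ge K\}}\sqrt e\le C\exp(-\tau K/2)R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{mono} and the convergence of the energy measures. Since $|\nabla e|\le C$, we have $\int_{B_{1/2}(p)}e\ge c$ for $p\in\K$. With \eqref{mono} this gives (2).

Outside $\K$ we have $\mathcal V\ge1-C\sqrt\beta-C\e^2$. By \eqref{weq} and \eqref{LZ}, the function $u=|Z|^2+w^2$ satisfies $\Delta u\ge u$ there, if $\beta$ is small. The maximum principle gives $u(x)\le(1-c)\sup_{B_1(x)}u$ whenever $B_1(x)\cap\K=\emptyset$. Iteration proves (3) for $k=0$. The other cases follow from interior estimates for \eqref{weq} and \eqref{LZ}.

For (4), take a maximal $1$-separated set $\{p_l\}$ in $\K$. By \eqref{mono} and the energy bound, a ball of radius $R'\ge1$ contains at most $CR'^m$ of these points. On the domain of integration, $\sqrt e\le C\exp(-\tau K/2)\sum_l\exp(-\tau\dist(\cdot,p_l)/2)$. Integrating this bound gives (4).
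\end{proof}

Apart from the last sentence of (2), parts (2)--(4) use only the bound on $\E_\e$. We may decrease $\tau$ whenever convenient.

\section{Asymptotic behavior of the solutions}

The following proposition is all that we will need to know about $U$.

\begin{proposition}\label{structure}
For small $\e$, the zero set $\Gamma_\e$ of $\psi$ is a normal graph over $\Gamma$, with height $o(1/\e)$ and slope $o(1)$. Around any points at bounded distance from $\Gamma_\e$, a subsequence of $U$ converges to a straight vortex whose axis is orthogonal to the fibers. With $\rho=\exp(-\frac\tau2\dist(\cdot,\Gamma_\e))$ we have
\begin{equation}\label{decay}
|D^kZ|+|\nabla^kw|\le C_k\rho^2,\qquad|Z(X)|+|D_XZ|=o(1)\rho
\end{equation}
for all unit vectors $X$ in $\Sigma$ orthogonal to the fibers.
\end{proposition}

We first identify the local limits, and then control the direction of their axes.

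\begin{lemma}\label{blowup}
Around any points at bounded distance from $\K$, a subsequence of $U$ converges to a straight vortex.
\end{lemma}

\begin{proof}
The limit has $e\not\equiv0$. If $|\psi|\equiv1$, then $\nabla\psi=0$ by \eqref{weq}, and so $F=0$ and $e\equiv0$. Thus $|\psi|<1$ somewhere. By Lemma \ref{apriori}(1), Theorem \ref{NWthm} applies.
\end{proof}

The next lemma is an improvement of flatness in the spirit of \cite{Al72,Wa,DHP,NW}. We need it in a curved metric, so we give a proof. Step 2 uses the idea of Allard's strong constancy lemma \cite{Al86}. Step 4 uses a weighted monotonicity formula, as in \cite{DGS}.

\begin{lemma}\label{flat}
There are $\theta\in(0,\frac18)$ and $\delta,C_0>0$ with the following property. Take normal coordinates centered at a point of $\K$, and let $S$ be a linear $m$-plane. Suppose that
\[
\eta\le\delta,\qquad\eta R\ge1/\delta,\qquad\e R\le\eta^3,\qquad\K\cap B_R\subset\{\dist(\cdot,S)\le\eta R\}.
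\]
Then $\K\cap B_{\theta R}\subset\{\dist(\cdot,S')\le\frac12\eta\theta R\}$ for a linear $m$-plane $S'$ with $|S'-S|\le C_0\eta$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any sequence with $\eta\to0$ and $H:=\eta R\to\infty$. Along such a sequence $\e\to0$. The constants $C$ below do not depend on $\theta$.

Write points as $(y,z)\in\R^2\times\R^m$, with $S=\{y=0\}$. In this proof we compute $e,P,T,\dd$ and $G=G_S$ with the Euclidean metric. This changes them by $O(\e^2R^2e)$. Thus \eqref{alg} holds, and $\dd\ge-C\eta^3\sqrt e$. For vector fields $Y$ supported in $B_R$, the equation $\dv T=0$ becomes
\begin{equation}\label{stat}
\int T:\partial Y=\int O(\eta^3e):\partial Y+O(\eta^3e/R)\cdot Y,
\end{equation}
with smooth coefficients that do not depend on $Y$.

For $z\in B^m_{1/2}$, define the slice integral
\[
[u](z)=\int_{\R^2}\chi(|y|/R)\,u(y,Rz)\,dy .
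\]
On these slices, Lemma \ref{apriori}(3) gives $e\le C\exp(-\tau|y|)$ for $2H\le|y|\le R/2$. So this region contributes $o(1)$ to $[(1+|y|^2)e]$. Terms containing $\chi'$ are $O(\exp(-cR))$, which is $O(\eta^3)$ because $\eta\ge1/R$.

\emph{Step 1: The tilt estimate.} Let $\varphi\in C_c^\infty(B^m_{1/2})$, viewed on $\R^n$ as $\varphi(z/R)$. Let $\mathsf p(y)$ be one of $1$, $y_i$, $|y|^2/2$. Take $Y=\chi(|y|/R)(\mathsf p\nabla\varphi-\varphi\nabla\mathsf p)$ in \eqref{stat}. The mixed components $T_{ai}$ cancel, and we get
\begin{equation}\label{moment}
\int[\mathsf pe]\Delta\varphi-2\int[\mathsf pP_{ab}]\partial_{ab}\varphi=R^2\int[T_{ij}\partial_{ij}\mathsf p]\varphi+R^{\deg\mathsf p}\sum_{k=0}^2\int f_k\cdot\partial^k\varphi ,
\end{equation}
where $\|f_k\|_{L^1}\le C\eta^3$. For $\mathsf p=|y|^2/2$ the left side is $O(H^2)$. By \eqref{alg} and Lemma \ref{apriori}(4), we obtain $\int\varphi[G]\le C_\varphi\eta^2$ for $\varphi\ge0$. Hence $[G]\to0$ in $L^1_{loc}$.

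\emph{Step 2: Harmonic approximation.} Let $\mathsf m_\e=[e]$ and $\mathsf b_\e=[ye]/H$. Both are bounded in $L^1$, and $|\mathsf b_\e|\le2\mathsf m_\e+o(1)$. Since $|P_{ab}|\le G$ and $\eta^3R/H\to0$, identity \eqref{moment} shows that their Laplacians have the form $\sum_{k\le2}\partial^k\cdot\tilde f_k$, with $\tilde f_k\to0$ in $L^1_{loc}$.

Cut off the $\tilde f_k$ and take the Newtonian potential of this expression. It tends to zero in distributions. By the weak $L^1$ Calder\'on-Zygmund estimate, it also tends to zero in measure. The remainder is harmonic and bounded in distributions. So, along a subsequence, $\mathsf m_\e\to\mathsf m$ and $\mathsf b_\e\to\mathsf b$ both in measure and in distributions, with $\mathsf m,\mathsf b$ harmonic. As $\mathsf m_\e\ge0$, we also have $\mathsf m_\e\to\mathsf m$ in $L^1_{loc}$.

Taking $Y=\chi(|y|/R)\varphi e_a$ in \eqref{stat} shows that $\mathsf m$ is constant. By Lemma \ref{apriori}(1) and (2), $0<\mathsf m\le2\pi$. The function $q=\mathsf b/\mathsf m$ is harmonic, and $|q|\le2$.

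\emph{Step 3: Each typical slice contains one vortex.} We claim that
\begin{equation}\label{var}
V_\e(z):=\big[\,|y/H-q(z)|^2e\,\big](z)\to0\qquad\text{in }L^1(B^m_{1/4}).
\end{equation}
Since $V_\e\le16\mathsf m_\e+o(1)$, it is enough to prove convergence in measure. Suppose that $V_\e\ge\kappa>0$ on sets of measure at least $\kappa$. By Lemma \ref{apriori}(4) there is $K$ such that $[e1_{\{\dist(\cdot,\K)\ge K\}}]<\mathsf m/2$ outside a set of measure $\kappa/2$. Using Steps 1 and 2, we can therefore choose points $z_\e$ at which this inequality holds, $V_\e(z_\e)\ge\kappa$, and
\[
\mathsf m_\e(z_\e)\to\mathsf m,\qquad\mathsf b_\e(z_\e)-\mathsf b(z_\e)\to0,\qquad R^m\int_{|z-z_\e|<1/R}[G]\to0 .
\]
The slice over $z_\e$ then contains a point $(y_\e,Rz_\e)$ within distance $K$ of $\K$. The limit around this point is a straight vortex by Lemma \ref{blowup}. It has $G=0$ on an open set, so its axis is parallel to $S$.

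Consequently the slice carries energy at least $2\pi-o(1)$ in the disc $|y-y_\e|\le\sqrt H$. Since $\mathsf m\le2\pi$, it carries only $o(1)$ outside this disc. It follows that $q(z_\e)=y_\e/H+o(1)$, and then that $V_\e(z_\e)\to0$. This contradiction proves \eqref{var}.

\emph{Step 4: Conclusion.} Let $q_1$ be the first order Taylor polynomial of $q$ at $0$. Then $|\nabla q_1|\le C$, and $|q-q_1|\le C|z|^2$ on $B^m_{1/4}$. Let $u$ be the squared distance to the affine plane $S''=\{y=Hq_1(z/R)\}$. By \eqref{var},
\begin{equation}\label{L2}
(\theta R)^{-m}\int_{B_{2\theta R}}ue\le(C\theta^4+o(1))H^2 .
\end{equation}

Fix $p\in\K\cap B_{\theta R}$ and assume $\chi'\le0$. For $\theta^2H\le r\le\theta R$, put $\chi_r=\chi(|x-p|/r)$ and $I(r)=r^{-m}\int\chi_rue$. Let $\Phi_r\ge0$ be the compactly supported function with $\nabla\Phi_r=-\chi_r\,(x-p)$. For $Y=\chi_ru\,(x-p)+\Phi_r\nabla u$, the terms containing $T(x-p,\nabla u)$ cancel. The Hessian of $u$ is twice the projection onto the normal plane of $S''$. So \eqref{alg} gives
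\[
T:\partial Y\ge(m\chi_r-r\partial_r\chi_r)ue+2\dd\chi_ru+4\dd\Phi_r .
\]
Now $u+\Phi_r+|\partial Y|+|Y|/R\le CR^2$. By \eqref{stat} and Lemma \ref{apriori}(4), we find $rI'(r)\ge-C\eta^3R^2=-C\eta H^2$. Since $\eta\log(1/(\theta\eta))\to0$, integration and \eqref{L2} give $I(\theta^2H)\le(C\theta^4+o(1))H^2$.

On the other hand, $I(\theta^2H)\ge c(\sqrt{u(p)}-\theta^2H)_+^2$ by Lemma \ref{apriori}(2). Thus $\dist(p,S'')\le C\theta^2H$ for all $p\in\K\cap B_{\theta R}$, including $p=0$. Let $S'$ be the linear plane parallel to $S''$. Then $|S'-S|\le C_0\eta$, and the lemma follows once $\theta$ is so small that $2C\theta\le\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Let $p=p_\e\in\K$, and let $S_0$ be the plane orthogonal to the fiber at $p$. Fix a small $r>0$. Since $\Gamma$ is smooth, Lemma \ref{apriori}(2) shows that the hypotheses of Lemma \ref{flat} hold for small $\e$, with $S_0$, $R_0=r/\e$ and $\eta_0=r^{1/3}$.

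We iterate with $R_l=\theta^lR_0$ and $\eta_l=2^{-l}\eta_0$. The condition $\e R_l\le\eta_l^3$ persists, because $\theta<\frac18$. We stop at the first $l$ with $\eta_lR_l<1/\delta$. Then $l\to\infty$ as $\e\to0$, and $\eta_lR_l\ge\theta/(2\delta)$, so $R_l\to\infty$. Moreover, $\K\cap B_{R_l}$ lies within distance $1/\delta$ of a plane $S_l$ with $|S_l-S_0|\le2C_0r^{1/3}$.

On the axis of a straight vortex, $e\ge\frac14>\beta$. So the axis of any limit around $p$ is parallel to a limit of the planes $S_l$. As $r$ is arbitrary, the axis is orthogonal to the fibers.

It follows that $\Gamma_\e\subset\K$ is a closed submanifold of slope $o(1)$, and that $\K$ lies at bounded distance from $\Gamma_\e$. The projection $\Gamma_\e\to\Gamma$ is a local diffeomorphism. It is onto, because energy concentrates on each component of $\Gamma$. Hence it is a covering. Distinct zeros in one fiber are at distance tending to infinity, and each accounts for energy at least $2\pi-o(1)$ in that fiber. The total energy is $(2\pi+o(1))|\Gamma|$, so there is exactly one sheet.

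The first bound in \eqref{decay} now follows from Lemma \ref{apriori}(3). The quantities in the second vanish for a straight vortex when $X$ is parallel to the axis. They are thus $o(1)$ uniformly, and they are also $O(\rho^2)$.
\end{proof}

We will locate the vortex in each fiber by a gauge invariant average. Fix a smooth function $\zeta\ge0$, supported in $(-\infty,\frac12)$, with $\zeta(0)>0$. The \emph{center} of $U$ is the normal field
\begin{equation}\label{center}
h(z)=\frac{\int y\,\zeta(|\psi|^2)\,dy}{\int\zeta(|\psi|^2)\,dy},
\end{equation}
where the integrals are taken over the fiber at $z$. By Proposition \ref{structure} and the radial symmetry of $U_0$, the point $h(z)$ is within $o(1)$ of the zero in that fiber. Moreover, $\e h$ and all derivatives $(\nabla^\perp)^kh$ with $k\ge1$ are $o(1)$. In $\Sigma$ we have $\rho\le C\exp(-c|y-h(z)|)$. Consequently, uniformly in $z$,
\begin{equation}\label{fiber}
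\int\rho^2dy\le C,\qquad\e|y|\rho=o(1),\qquad\int e\,\vartheta\,dy\to2\pi,\qquad\int P_{ij}\,\vartheta\,dy\to\pi\delta_{ij}.
\end{equation}

\section{Analysis of the linearized operator}

For a normal field $N$ on $\Gamma$, put $Z_N=Z(\tilde N)$. By \eqref{decay} and \eqref{fiber},
\begin{equation}\label{norms}
\|Z_N\|^2=(\pi+o(1))\|N\|^2,\qquad\|Z_N\|_{W^{1,2}}\le C\|N\|_{W^{1,2}} .
\end{equation}
We call $v$ \emph{transverse} if $\int_M\langle v,Z_N\rangle=0$ for all $N$. Equivalently, on almost every fiber $v$ is orthogonal to the two fields $Z(\tilde e_i)$ in $L^2(\vartheta\,dy)$. Projecting fiber by fiber, we write each $v\in W^{1,2}$ uniquely as
\begin{equation}\label{split}
v=Z_N+v^\perp,\qquad v^\perp\text{ transverse}.
\end{equation}
Both $N$ and $v^\perp$ are in $W^{1,2}$, and they are smooth if $v$ is smooth. This is the splitting of \cite{LWY}, with the modes of $U$ in place of those of $U_0$.

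\begin{proposition}\label{reduction}
For every normal field $N$ and every transverse $v$,
\begin{align}
\Q(Z_N,Z_N)&=\pi Q_\Gamma(N,N)+o(1)\|N\|_*^2,\qquad\|\cC Z_N\|=o(1)\|N\|_*,\label{R1}\\
\Q(v,v)&\ge c\|v\|_{W^{1,2}}^2,\label{R2}\\
|\Q(Z_N,v)|&=o(1)\|N\|_*\|v\|_{W^{1,2}}.\label{R3}
\end{align}
\end{proposition}

We prove the three estimates in turn. By density, we may assume that $N$ and $v$ are smooth.

\begin{proof}[Proof of \eqref{R1}]
By \eqref{LZ}, $\cC Z_N=\sum_kF(e_k,\nabla_{e_k}\tilde N)$. For tangential $k$ we have $F(e_k,\cdot)=o(1)\rho$. For normal $k$ only the error in \eqref{ext} is present. With \eqref{decay} and \eqref{fiber}, this proves the second estimate.

It remains to compute $\Q_0(Z_N,Z_N)$. We use the second inner variation, as in \cite{Ga,MK}. Let $\phi_t=\exp(t\tilde N)$. Up to gauge, the path $(\phi_t^{-1})^*U$ has velocity $-Z_N$ at $t=0$. Its energy is $\E(U;\phi_t^*g)$, the energy of $U$ in the metric $\phi_t^*g$. Since $U$ is critical, $\Q_0(Z_N,Z_N)$ is the coefficient of $t^2$ in this quantity.

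The Jacobi equation gives $\phi_t^*g=g+tg_1+t^2g_2+O(t^3)$, where
\[
g_1(X,X)=2\langle\nabla_X\tilde N,X\rangle,\qquad g_2(X,X)=|\nabla_X\tilde N|^2-\Rm(\tilde N,X,X,\tilde N).
\]
Expanding the inverse metric and the volume element, we obtain
\begin{equation}\label{inner}
\begin{split}
\Q_0(Z_N,Z_N)=\int_M&\ \tfrac12T:g_2+e\Big(\frac{(\tr g_1)^2}8-\frac{|g_1|^2}4\Big)+P:g_1^2\\
&-\tfrac12(\tr g_1)\,P:g_1+\tfrac12\sum_{k,l}F(g_1e_k,g_1e_l)F(e_k,e_l).
\end{split}
\end{equation}
The integrand is a quadratic form in $(\nabla^\perp N,\e N)$, with coefficients of size $O(\rho^2)$. Up to the errors in \eqref{ext},
\[
(g_1)_{ai}=\langle\nabla_a^\perp N,e_i\rangle,\qquad(g_1)_{ab}=-2\langle\II_{ab},N\rangle,\qquad(g_1)_{ij}=0,\qquad\tr g_1=0 .
\]
The last identity uses the minimality of $\Gamma$.

Now integrate over a fiber. By \eqref{decay} and \eqref{fiber}, the components of $P$ and $F$ with a tangential index contribute $o(1)$. The integral of $T$ tends to $2\pi$ times the projection onto $T_z\Gamma$. Up to $o(1)(|\nabla^\perp N|^2+\e^2|N|^2)$, the second line of \eqref{inner} therefore vanishes, and the three terms in the first line give
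\[
\pi\Big(|\nabla^\perp N|^2+|\langle\II,N\rangle|^2-\sum_a\Rm(N,e_a,e_a,N)\Big),\quad-\pi|\nabla^\perp N|^2-2\pi|\langle\II,N\rangle|^2,\quad\pi|\nabla^\perp N|^2 .
\]
Their sum is $\pi$ times the integrand of $Q_\Gamma$.
\end{proof}

\begin{proof}[Proof of \eqref{R2}]
Since $\mathcal V\ge-C$, it suffices to show that $\Q(v,v)\ge c\|v\|^2$. There is $K$ such that $\mathcal V\ge\frac12$ at distance at least $K$ from $\Gamma_\e$. This holds in particular outside $\Sigma$. Let $D'$ denote differentiation along the fibers. It is then enough to show that
\[
\int(|D'v|^2+\langle\mathcal Vv,v\rangle)\,\vartheta\,dy\ge c\int|v|^2\vartheta\,dy
\]
on each fiber, whenever $v$ is orthogonal there to the $Z(\tilde e_i)$.

Otherwise there are fibers and sections $v_\e$ of unit $L^2$ norm for which the left side is at most $o(1)$. Translate $h(z)$ to the origin. Along a subsequence, $v_\e$ converges weakly in $W^{1,2}_{loc}$ to some $v_0\in W^{1,2}(\R^2)$. Because $\mathcal V\ge\frac12$ outside a fixed disc, $v_0\ne0$ and the limit form is nonpositive at $v_0$. By \eqref{decay}, $v_0$ is orthogonal to $Z(e_1)$ and $Z(e_2)$.

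The limit form is the sum of the planar form $\Q$ at $U_0$ and of $\sum_a\int|\nabla B_a|^2+|\psi|^2B_a^2$. The second summand is positive definite in the tangential components $B_a$. Theorem \ref{GSthm} now gives $v_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{R3}]
Embed the normal bundle isometrically in a trivial bundle. This gives finitely many normal fields $\nu_\alpha$, with $|(\nabla^\perp)^k\nu_\alpha|\le C_k\e^k$, such that $N=\sum_\alpha\langle N,\nu_\alpha\rangle\nu_\alpha$ for all $N$. So we may assume that $N=u\nu$, where $\nu$ is one of these fields and $\|\nabla u\|+\e\|u\|\le C\|N\|_*$. Regarding $u=u(z)$ as a function on $\Sigma$, we have
\begin{equation}\label{cross}
\Q(uZ_\nu,v)=\int u\langle\LL Z_\nu,v\rangle-\int\langle D_{\nabla u}Z_\nu,v\rangle+\int\langle Z_\nu,D_{\nabla u}v\rangle .
\end{equation}

For the first integral, write
\[
\LL Z_\nu=(\LL Z)(\tilde\nu)-2\sum_k(D_{e_k}Z)(\nabla_{e_k}\tilde\nu)+Z(\nabla^*\nabla\tilde\nu).
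\]
The first and last terms are $O(\e^2\rho^2)$. In the sum, tangential $k$ contribute $o(\e)\rho$ by \eqref{decay}. Normal $k$ contribute $O(\e^2|y|\rho^2)=o(\e)\rho$ by \eqref{ext}. So the first integral in \eqref{cross} is $o(\e)\|u\|\|v\|$.

Since $\nabla u$ is orthogonal to the fibers, \eqref{decay} shows that the second integral is $o(1)\|\nabla u\|\|v\|$.

In the third integral, replace $\nabla u$ by the horizontal lift $Y$ of $\nabla_\Gamma u$ with respect to $\nabla^\perp$. The two fields differ by $O(\e|y|)|\nabla_\Gamma u|$, so the error is $o(1)\|\nabla u\|\|Dv\|$. Normal parallel transport preserves $dy$. Hence $\dv Y=\Delta_\Gamma u+Y(\log\vartheta)$, and
\[
\int\langle Z_\nu,D_Yv\rangle=-\int\langle D_YZ_\nu,v\rangle-\int Y(\log\vartheta)\langle Z_\nu,v\rangle-\int\langle Z_{(\Delta_\Gamma u)\nu},v\rangle .
\]
The first two terms are $o(1)\|\nabla u\|\|v\|$. The last one vanishes because $v$ is transverse.
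\end{proof}

\section{Proofs of Theorems \ref{thmU} and \ref{thmI}}

We first record a barrier. By Proposition \ref{structure} and $f'(0)>0$, we have $|\psi|^2+|\nabla\psi|^2\ge c$ on $M$. So \eqref{weq} gives
\begin{equation}\label{barrier}
(-\Delta+|\psi|^2)(1+w)=|\psi|^2+|\nabla\psi|^2\ge c .
\end{equation}
In particular, the first eigenvalue of $-\Delta+|\psi|^2$ is bounded below by a positive constant.

\subsection{Convergence of the eigenvalues}

\begin{proof}[Proof of Theorem \ref{thmI}]
The gauge directions and $\ker\cC$ are complementary, and they are orthogonal both in $L^2$ and for $\Q$. On $\ker\cC$ we have $\Q=\Q_0$. On a gauge direction $v=(i\gamma\psi,d\gamma)$, \eqref{barrier} gives
\[
\Q(v,v)=\|(-\Delta+|\psi|^2)\gamma\|^2\ge c\|v\|^2 .
\]
Hence the eigenvalues of $\LL$ below $c$ are exactly the numbers $\e^2\mu_k(U_\e)$ below $c$. It suffices to show that the $k$-th eigenvalue of $\LL$ is $\e^2(\mu_k(\Gamma)+o(1))$.

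For the upper bound, test with $Z_N$, where $N$ lies in the span of the first $k$ eigenfields of $Q_\Gamma$, and use \eqref{norms} and \eqref{R1}.

For the lower bound, split $v$ as in \eqref{split}. Proposition \ref{reduction} and \eqref{star} give
\[
\Q(v,v)\ge(\pi-o(1))Q_\Gamma(N,N)-o(\e^2)\|N\|^2+c\|v^\perp\|^2 .
\]
Require $N$ to be orthogonal to the first $k-1$ eigenfields. This imposes $k-1$ linear conditions on $v$. Since $\|v\|^2=\|Z_N\|^2+\|v^\perp\|^2$, we get $\Q(v,v)\ge\e^2(\mu_k(\Gamma)-o(1))\|v\|^2$. The min-max principle proves the convergence, and \eqref{index} follows.

Suppose now that $\Gamma$ is non-degenerate up to isometries. Choose a space $\mathfrak k$ of Killing fields which $X\mapsto X^\perp$ maps isomorphically onto the Jacobi fields. For $X\in\mathfrak k$, the variation $Z(X)$ lies in the kernel of $\Q_0$. If it is a gauge direction, then $\nabla_X\psi=0$ on $\Gamma_\e$, so $X$ is tangent to $\Gamma_\e$. In the original metric $\Gamma_\e\to\Gamma$ in $C^1$, so for small $\e$ this forces $X=0$. Thus $\Nul U_\e\ge\Nul\Gamma$, and \eqref{index} gives both equalities.
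\end{proof}

\subsection{Uniqueness}
We prove a statement which needs no non-degeneracy assumption.

\begin{proposition}\label{uniq}
Let $U$ and $U'$ concentrate on $\Gamma$ with multiplicity one and induce the same orientation. Let $h$ and $h'$ be their centers. If $N:=h'-h$ is $L^2$-orthogonal to all Jacobi fields, then $U$ and $U'$ are gauge equivalent for small $\e$.
\end{proposition}

Since $\e N$ and all derivatives of $N$ are $o(1)$, the map
\[
\phi_N(z,y)=\big(z,\,y+\chi(\e|y|/r_0)N(z)\big),
\]
extended by the identity, is a diffeomorphism of $M$. Put $g_N=\phi_N^*g$ and $U''=\phi_N^*U'$. Then $U''$ is critical for the metric $g_N$, and by \eqref{center} its center is exactly $h$.

\begin{lemma}\label{gauge}
After a unitary identification of the bundles, $U''=U+v$ with $\cC v=0$ and $|v|+|Dv|=o(1)\rho$.
\end{lemma}

\begin{proof}
Around any sequence of points, $U$ and $U''$ converge along a subsequence, in suitable local gauges, to the same limit $(\psi_\infty,A_\infty)$. Indeed, both limits are the vacuum, or both are straight vortices with the same axis and orientation. Consider the globally defined section
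\[
s=\psi\otimes\overline{\psi''}+\sum_k\nabla_{e_k}\psi\otimes\overline{\nabla''_{e_k}\psi''}
\]
of $\mathrm{Hom}(L'',L)$, where $L''$ is the bundle of $U''$. In these local gauges, $s$ converges smoothly to the positive function $|\psi_\infty|^2+|\nabla\psi_\infty|^2$. So $s$ has no zeros. After identifying the bundles by $s/|s|$, the difference $v_0=(\xi_0,B_0)=U''-U$ tends to zero uniformly, with all its derivatives.

Far from $\Gamma_\e$, use the gauges in which $\psi$ and $\psi''$ are positive. There $A=-|\psi|^{-2}\langle\nabla\psi,i\psi\rangle$, and similarly for $A''$. After decreasing $\tau$, \eqref{decay} shows that $s-1$ and $v_0$ are $O(\rho^2)$, with all their derivatives. Together these bounds give $|D^kv_0|=o(1)\rho$ for each $k$.

A further gauge transformation $e^{i\gamma}$ achieves $\cC v=0$ if
\begin{equation}\label{coulomb}
-\Delta\gamma+|\psi|^2\sin\gamma+\langle e^{i\gamma}\xi_0,i\psi\rangle+d^*B_0=0 .
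\end{equation}
Mollifying the distance function, we find $\tilde\rho$ comparable to $\rho$ with $|\nabla\tilde\rho|+|\nabla^2\tilde\rho|\le C\tau\tilde\rho$. For small $\tau$, \eqref{barrier} gives $(-\Delta+|\psi|^2)\big((1+w)\tilde\rho\big)\ge c\tilde\rho$. By the maximum principle and Schauder estimates, $-\Delta+|\psi|^2$ has a uniformly bounded inverse from $C^{0,1/2}$ to $C^{2,1/2}$, where both norms are weighted by $\rho^{-1}$. The contraction principle yields a solution of \eqref{coulomb} with weighted norm $o(1)$. It is smooth by elliptic regularity, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
\emph{Step 1: A linear equation for $(N,v)$.} For a normal field $X$ with $\e X$ and $\nabla^\perp X$ small, and any variation $\omega$, set
\[
\mathcal F(X,\omega)=\E(U+\omega;g_X)=\E\big((\phi_X^{-1})^*(U+\omega);g\big).
\]
The pair $(\phi_X^{-1})^*(U+\omega)$ equals $U$ at $(0,0)$ and $U'$ at $(N,v)$. Both are critical, so $D\mathcal F$ vanishes at both points. At the origin, the differential of this pair is $\omega-Z_X$, up to gauge. Therefore
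\[
D^2\mathcal F(0,0)[(N,v),(X,\omega)]=2\Q_0(v-Z_N,\omega-Z_X).
\]

We compare this with the Hessian at $(tN,tv)$, for $0\le t\le1$. At each point of $\Sigma$, the metric $g_N$ is a smooth function of $jN:=(\e N,\nabla^\perp N)(z)$, with bounds independent of $\e$. Outside $\Sigma$ it equals $g$, and we put $jN=0$ there. The integrand of $\mathcal F(N,v)$ is a quadratic form, with coefficients depending smoothly on $jN$, evaluated on the triple
\[
\big(\nabla\psi+\nabla\xi-iB\psi-iB\xi,\ \ F+dB,\ \ w-\langle\psi,\xi\rangle-\tfrac12|\xi|^2\big).
\]
This triple is a quadratic polynomial in $(v,Dv)$. Its coefficients are bounded, and its constant term is $O(\rho)$. We have $|jN|=o(1)$ and $|v|+|Dv|=o(1)\rho$. Hence the integrands of the two Hessians, evaluated on $(N,v)$ and $(X,\omega)$, differ by at most
\[
o(1)\big(\rho|jN|+|v|+|Dv|\big)\big(\rho|jX|+|\omega|+|D\omega|\big).
\]
The integral of $D^2\mathcal F(tN,tv)[(N,v),(X,\omega)]$ over $t\in[0,1]$ is zero. Using \eqref{fiber}, we conclude that for all smooth $X$ and $\omega$,
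\begin{equation}\label{linear}
|\Q_0(v-Z_N,\omega-Z_X)|=o(1)\big(\|N\|_*+\|v\|_{W^{1,2}}\big)\big(\|X\|_*+\|\omega\|_{W^{1,2}}\big).
\end{equation}

\emph{Step 2: The transverse part controls $v$.} Consider the linearization of the center,
\[
(\Lambda v)(z)=\frac{2\int(y-h)\,\zeta'(|\psi|^2)\langle\psi,\xi\rangle\,dy}{\int\zeta(|\psi|^2)\,dy}.
\]
The integrands are supported in $|y-h|\le C$, and the denominator is at least $c$. Differentiating along horizontal lifts, we see that $\Lambda:W^{1,2}(M)\to W^{1,2}(\Gamma)$ is uniformly bounded. Integration by parts in $y$ gives $\Lambda Z_X=-X$.

The pairs $U$ and $U+v$ have the same center, so
\[
\int(y-h)\big(\zeta(|\psi+\xi|^2)-\zeta(|\psi|^2)\big)dy=0 .
\]
The Taylor remainder in the bracket is supported in $|y-h|\le C$. It and its gradient are $O(|\xi|(|\xi|+|\nabla\xi|))$. Thus $\|\Lambda v\|_{W^{1,2}}=o(1)\|v\|_{W^{1,2}}$.

Split $v=Z_{N_1}+v^\perp$ as in \eqref{split}. Then $N_1=\Lambda v^\perp-\Lambda v$. Together with \eqref{norms}, this gives
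\begin{equation}\label{control}
\|N_1\|_{W^{1,2}}+\|v\|_{W^{1,2}}\le C\|v^\perp\|_{W^{1,2}} .
\end{equation}

\emph{Step 3: Conclusion.} Let $W=N_1-N$, so that $v-Z_N=Z_W+v^\perp$. Put $\mathsf n=\|W\|_*+\|v^\perp\|_{W^{1,2}}$. By \eqref{control},
\begin{equation}\label{nbound}
\|N\|_*+\|v\|_{W^{1,2}}\le C\mathsf n .
\end{equation}
Decompose $W=W_++W_0+W_-$ according to the sign of the eigenvalues of $Q_\Gamma$. By hypothesis, $W_0$ is the projection of $N_1$ onto the Jacobi fields. So $\|W_0\|_*\le C\e\|N_1\|=o(1)\mathsf n$. The nonzero eigenvalues of $Q_\Gamma$ have absolute value at least $c\e^2$. Hence $\hat W=W_+-W_-$ satisfies
\[
\|\hat W\|_*\le C\mathsf n,\qquad Q_\Gamma(W,\hat W)\ge c\|W\|_*^2-o(1)\mathsf n^2 .
\]

Take $(X,\omega)=(-\hat W,v^\perp)$ in \eqref{linear}. This gives $\Q_0(Z_W+v^\perp,Z_{\hat W}+v^\perp)=o(1)\mathsf n^2$. Since $\cC v=0$, \eqref{R1} yields
\[
\|\cC(Z_W+v^\perp)\|=\|\cC Z_N\|=o(1)\mathsf n,\qquad\|\cC(Z_{\hat W}+v^\perp)\|\le C\mathsf n .
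\]
So we may replace $\Q_0$ by $\Q$. Proposition \ref{reduction}, with \eqref{R1} polarized, now gives
\[
o(1)\mathsf n^2=\Q(Z_W+v^\perp,Z_{\hat W}+v^\perp)\ge\pi Q_\Gamma(W,\hat W)+c\|v^\perp\|_{W^{1,2}}^2-o(1)\mathsf n^2\ge(c-o(1))\mathsf n^2 .
\]
Thus $\mathsf n=0$ for small $\e$. By \eqref{nbound}, $N=0$ and $v=0$. This means that $U'$ is gauge equivalent to $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
The non-degenerate case is contained in Proposition \ref{uniq}.

For the other case we return to the original metric. Let $\mathfrak k$ be as in the proof of Theorem \ref{thmI}, and let $\Pi$ be the $L^2$ projection onto the Jacobi fields. Choose $s_\e\to0$, $s_\e>0$, such that the cores of $U_\e$ and $U'_\e$ lie within distance $s_\e$ of $\Gamma$. For $X\in\mathfrak k$ with $|X|\le\sqrt{s_\e}$, let $U'_{\e,X}$ be the image of $U_\e'$ under the time one flow of $X$.

For every choice of $X=X_\e$, this sequence concentrates on $\Gamma$ with multiplicity one. So for small $\e$ the center $h_X$ is defined for all such $X$ and is continuous in $X$. By continuity, the induced orientation does not depend on $X$.

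The core of $U'_{\e,X}$ lies within $s_\e$ of the image of $\Gamma$. That image is the normal graph of $X^\perp+O(|X|^2)$, with small slope. Therefore
\[
\Pi(h_X-h)=X^\perp+O(s_\e)\qquad\text{for }|X|\le\sqrt{s_\e}.
\]
By Brouwer's theorem, the left side vanishes at some $X_\e$. Proposition \ref{uniq} applies to $U_\e$ and $U'_{\e,X_\e}$.
\end{proof}

\subsection{The round sphere}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider any sequence of critical points with $\e\to0$ and $0<\E_\e\le2\pi|S^{n-2}|+o(1)$. By \cite[Theorem 1.1]{PS}, along a subsequence the energy measures converge to $2\pi$ times the weight of a stationary integral varifold $V$. Its mass is at most $|S^{n-2}|$. The cores are nonempty by Lemma \ref{apriori}(3), so $V\ne0$ by Lemma \ref{apriori}(2).

The cone over $V$ is a stationary integral varifold with density at most one at its vertex. By Allard's theorem \cite{Al72}, it is a plane of multiplicity one. So the sequence concentrates with multiplicity one on a great sphere $\Gamma$. Any two great spheres with oriented normal bundles differ by an isometry.

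The Jacobi operator of $\Gamma$ consists of two copies of $-\Delta-(n-2)$. It has index $2$ and nullity $2(n-1)$, and its kernel is generated by rotations. Arguing by contradiction, we obtain uniqueness from Theorem \ref{thmU}, and the index and nullity from Theorem \ref{thmI}.

It remains to exhibit a symmetric solution. Write points of $S^n\subset\mathbb C\times\R^{n-1}$ as $(e^{i\theta}\sin r,\,z\cos r)$, with $z\in S^{n-2}$. Minimize $\E_\e$ among $W^{1,2}$ pairs $(u(r)e^{i\theta},\alpha(r)d\theta)$ with $u,\alpha$ real. These pairs satisfy $d^*A=0$, and truncation allows us to assume $|u|\le1$. So the direct method gives a minimizer.

This class is the fixed set of a compact group of symmetries of $\E_\e$. The group is generated by $O(n-1)$, the rotations in $\theta$ combined with constant gauge transformations, and the reflection in $\theta$ combined with conjugation. Averaging variations over the group shows that the minimizer is a critical point. It is smooth by \cite[Appendix]{PS}.

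Its Higgs field vanishes on $\{r=0\}$, so its energy is positive. Comparison with a cut-off of $(f(r/\e)e^{i\theta},a(r/\e)d\theta)$ bounds the energy by $2\pi|S^{n-2}|+o(1)$. This completes the proof.
\end{proof}

\end{document}
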